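\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage[comma,sort&compress]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{The Tukey--Kramer procedure is conservative under monotone dropout and in nested block designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tukey--Kramer procedure is the standard way to compare all pairs of $k$ estimated means. Tukey conjectured in 1953 that its intervals are conservative whatever the covariance of the estimates. This is known for three means, and for any number of means when their differences behave like differences of independent variables. The latter condition already fails in a repeated measures study that loses subjects along the way.

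We prove the conjectured inequality, for every $k$ and every confidence level, for a class of covariances that we call ordered nested. The class covers every monotone dropout pattern, with fixed subject effects or with random subject effects of known variance ratio. It also covers block designs in which treatments are successively added or withdrawn, under an ordering condition on the allocation ratios. The inequality is strict unless all differences have the same variance. The proof compares a facet of the acceptance region with its own reflection, by means of Holley's inequality. The conjecture for arbitrary covariance remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Few experiments end as balanced as they were planned. Subjects leave a study, arms of a trial are closed, and new varieties join a series of field trials. The estimated treatment effects are then correlated and unequally precise. Analysts routinely compare them with the critical value of the balanced design, giving each difference its own standard error. In this paper, we show that this practice is valid for a broad family of such experiments.

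Suppose that $\hat\eta\sim N_k(\eta,\sigma^2V)$ estimates $k$ treatment effects, where $V$ is known, and that $\hat\sigma$ is independent of $\hat\eta$ with $\nu\hat\sigma^2/\sigma^2\sim\chi^2_\nu$. Write $d_{ab}\equiv V_{aa}+V_{bb}-2V_{ab}$, and call $d=(d_{ab})_{a\ne b}$ the \emph{variance pattern}. The intervals of \citet{Tukey1953} and \citet{Kramer1957} are
\begin{equation}\label{TK}
\hat\eta_a-\hat\eta_b\ \pm\ q_{k,\nu}(\alpha)\,\hat\sigma\sqrt{d_{ab}/2},\qquad 1\le a<b\le k,
\end{equation}
where $q_{k,\nu}(\alpha)$ is the upper $\alpha$ point of the studentized range. The following example will accompany us throughout.

\begin{example}[Repeated measures with monotone dropout]\label{ex:dropout}
Subjects are scheduled for $k$ visits, and a subject who misses one visit misses all later ones. The model has additive visit and subject effects and independent normal errors of common variance. Conditionally on a dropout pattern that is independent of the responses, the adjusted visit means have the form above.
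\end{example}

The coverage of \eqref{TK} is governed by
\begin{equation*}
P(d;c)\equiv\Pr\big(|X_a-X_b|\le c\sqrt{d_{ab}}\ \text{ for all }a<b\big),\qquad c>0,
\end{equation*}
where $X$ is any centered normal vector with $\Var(X_a-X_b)=d_{ab}$. This is well defined because $d$ determines the joint law of the differences. Let $P_k(c)$ denote its value when all $d_{ab}$ are equal, which is the probability that $k$ independent standard normal variables have range at most $\sqrt2c$. The \emph{generalized Tukey conjecture} asserts that
\begin{equation}\label{conj}
P(d;c)\ge P_k(c)\quad\text{for all }c>0.
\end{equation}
By conditioning on $\hat\sigma$, \eqref{conj} implies that \eqref{TK} has simultaneous coverage at least $1-\alpha$ for every $\alpha$ and $\nu$.

\citet{Hayter1984} proved \eqref{conj} for independent estimates, and hence for the \emph{additive} patterns $d_{ab}=s_a+s_b$ with $s_a>0$. \citet{Brown1984} proved it for $k=3$ and arbitrary covariance. See \citet{Hayter1989} for further study of the correlated case and \citet{BenjaminiBraun2002} for the history. In the published work known to us, additive patterns remain the only general class for which \eqref{conj} is established at all $k$ and $c$. Our contributions are as follows.

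\begin{enumerate}[(i)]
\item We prove \eqref{conj} for all \emph{ordered nested} patterns and determine the cases of equality (Theorem~\ref{thm:main}). These patterns include the additive ones, and the proof does not use Hayter's theorem.

\item We deduce that \eqref{TK} is valid in Example~\ref{ex:dropout} for every dropout pattern, and more generally in nested block designs with fixed or random block effects (Theorem~\ref{thm:designs}). The Kramer form of the step-down range procedure is valid there too (Corollary~\ref{cor:stepdown}).

\item We give a criterion, stated in terms of standard errors and partial correlations, that fixes the sign of a conditional mean on a facet of the acceptance region (Lemma~\ref{lem:reflection}). It is not tied to nested designs.
\end{enumerate}
We do not prove \eqref{conj} for arbitrary covariance. Section~\ref{sec:discussion} explains where our argument stops.

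Differentiating a normal probability along a path of covariances is a classical device, going back to \citet{Plackett1954}, and Hayter's proof is also of this kind. Recently, \citet{Mulgund2026} and \citet{Jin2026} used facet calculations to show that the regular simplex is extremal for the one-sided maximum of standardized normal variables. The second of these papers compares two adjacent facets by reflecting one into the plane of the other. Their theorems concern half-spaces with free correlations, and do not cover the linearly dependent slabs in \eqref{conj}. We reflect a single facet through its conditional mean, and order the two copies with the inequality of \citet{Holley1974} and \citet{Preston1974}.

Other work on pairwise comparisons of correlated means includes \citet{Kramlinger2018}, who obtain asymptotic validity of Tukey's intervals in mixed models under approximate balance. \citet{Ivanchenko2026} study the evaluation of the relevant multivariate $t$ integrals under mixed model covariances. The inequality of \citet{Sidak1967} is valid for every covariance, but gives longer intervals than \eqref{TK} when $k\ge3$.

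Section~\ref{sec:nested} introduces nested patterns. Section~\ref{sec:main} sets out the comparison with the balanced design, and Section~\ref{sec:app} applies it to specific experiments. Section~\ref{sec:discussion} discusses limitations. All proofs are in the appendices.

\subsection{Additional notation}
We write $\delta_{ab}\equiv\sqrt{d_{ab}}$. These numbers are $L^2$ distances, so they satisfy the triangle inequality. For vectors, $x\wedge y$ and $x\vee y$ are the coordinatewise minimum and maximum. The standard normal density is $\varphi$, the indicator of an event is $I\{\cdot\}$, and a dot denotes differentiation in the path parameter $\theta$. Given weights $w_1,\dots,w_k>0$, we put
\[
W_r\equiv\sum_{a\le r}w_a,\qquad \bar x_r\equiv\frac1{W_r}\sum_{a\le r}w_ax_a,\qquad Q_r(x)\equiv\sum_{a\le r}w_a(x_a-\bar x_r)^2 .
\]

\section{Nested variance patterns}\label{sec:nested}

\begin{definition}[Nested and ordered nested patterns]\label{def:nested}
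Let $w_1,\dots,w_k>0$ and $0<\tau_1\le\dots\le\tau_k$. The nested pattern with weights $w$ and levels $\tau$ is
\begin{equation}\label{pattern}
d_{ab}=\frac{\tau_a}{w_a}+\frac{\tau_b}{w_b}+\sum_{r=a}^{b-1}\frac{\tau_{r+1}-\tau_r}{W_r},\qquad a<b.
\end{equation}
It is ordered if $w_1\ge\dots\ge w_k$.
\end{definition}

The value of $\tau_1$ cancels from \eqref{pattern}, so we may take $\tau_1=\tau_2$. The treatments may be labeled in any convenient order. In particular, taking all levels equal shows that every additive pattern is ordered nested.

We shall use three descriptions of these patterns. The first is a version of the sequential factorization familiar for monotone missing data \citep{Anderson1957}.

\begin{lemma}[Three descriptions of a nested pattern]\label{lem:structure}
Let $d$ be given by \eqref{pattern}.
\begin{enumerate}[(a)]
\item Let $H_2,\dots,H_k$ be independent centered normal variables with $\Var H_r=\tau_r(1/w_r+1/W_{r-1})$. Then $X_1=0$ and $X_r=\bar X_{r-1}+H_r$ define a vector with pattern $d$.
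\item The differences of this vector have density proportional to $\exp\{-\frac12\sum_{r=2}^k\beta_rQ_r(x)\}$, where the $\beta_r\ge0$ are defined by $\sum_{r'\ge r}\beta_{r'}=1/\tau_r$. Moreover,
\[
\sum_{r=2}^k\beta_rQ_r(x)=\sum_{a<b}\kappa_{ab}(x_a-x_b)^2\quad\text{with all }\kappa_{ab}\ge0.
\]
\item With $s_a\equiv\tau_a/w_a$ and $t_a\equiv\sum_{r<a}(\tau_{r+1}-\tau_r)/W_r$,
\begin{equation}\label{st}
d_{ab}=s_a+s_b+|t_a-t_b|.
\end{equation}
The sequence $t_a$ is non-decreasing. If $d$ is ordered, so is $u_a\equiv s_a-t_a$.
\end{enumerate}
\end{lemma}

\subsection{Why the independent case does not apply}
An additive pattern satisfies $d_{12}+d_{k-1,k}=d_{1,k-1}+d_{2k}$ when $k\ge4$. By \eqref{st}, in a nested pattern the right side exceeds the left by $2(t_{k-1}-t_2)$. Additivity therefore forces $\tau_2=\dots=\tau_{k-1}$.

In Example~\ref{ex:dropout} the weights are all one, and $1/\tau_r$ is the number of subjects seen at visit $r$; see Section~\ref{sec:app}. A single subject lost between visits $2$ and $k-1$ thus takes the study outside Hayter's theorem. For instance, if $12,12,6,3$ subjects attend four visits, then
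\[
72\,(d_{12},d_{13},d_{14},d_{23},d_{24},d_{34})=(12,21,37,21,37,40),
\]
and $12+40\ne21+37$.

\section{Comparison with the balanced design}\label{sec:main}

We move from an ordered nested pattern to the balanced one in two stages. The first lowers the largest levels until all levels agree, which yields an additive pattern. The second lowers the largest variances of that pattern until they agree. We show that coverage decreases throughout. Its derivative is a sum of integrals over the facets of the acceptance region, and each of these has the same sign.

\subsection{The first variation of coverage}

\begin{lemma}[First variation]\label{lem:variation}
Let $G$ be a standard normal vector and $c>0$. Let $v_e(\theta)$, for $e$ in a finite set, be continuously differentiable paths of unit vectors that are distinct at each $\theta\in[\theta_0,\theta_1]$. Put $T_e(\theta)=\langle v_e(\theta),G\rangle$ and $p(\theta)=\Pr(\max_eT_e(\theta)\le c)$. Then
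\[
p(\theta_1)-p(\theta_0)=-\varphi(c)\int_{\theta_0}^{\theta_1}\sum_e\bE\Big[\dot T_e\,I\{T_f\le c\text{ for all }f\ne e\}\ \Big|\ T_e=c\Big]\,d\theta .
\]
\end{lemma}

We apply this to $T_{ij}=(X_i-X_j)/\delta_{ij}$, indexed by ordered pairs.

\subsection{A facet and its reflection}
Let $k\ge3$, fix $i\ne j$, and condition on $T_{ij}=c$. Put $x_l\equiv(X_l-X_j)/c$ for $l\notin\{i,j\}$. The vector $x$ is conditionally normal with means
\begin{equation}\label{mu}
\mu_l=\frac{d_{ij}+d_{jl}-d_{il}}{2\delta_{ij}}.
\end{equation}
The remaining constraints are $|x_l|\le\delta_{jl}$, $|x_l-\delta_{ij}|\le\delta_{il}$ and $|x_l-x_m|\le\delta_{lm}$. By the triangle inequality they reduce to $x\in F_{ij}$, where
\begin{equation}\label{facet}
F_{ij}\equiv\big\{x:\ \delta_{ij}-\delta_{il}\le x_l\le\delta_{jl}\text{ for all }l,\quad x_l-x_m\le\delta_{lm}\text{ for all }l\ne m\big\}.
\end{equation}
Here and below, $l$ and $m$ range over the indices other than $i$ and $j$. The quantity whose sign we need is
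\[
M_{ij}(l)\equiv\bE\big[(x_l-\mu_l)\,I\{x\in F_{ij}\}\ \big|\ T_{ij}=c\big].
\]

\begin{lemma}[Reflection criterion]\label{lem:reflection}
Suppose that the differences of $X$ are nondegenerate, with density proportional to $\exp\{-\frac12\sum_{a<b}\kappa_{ab}(x_a-x_b)^2\}$ for some $\kappa_{ab}\ge0$. Suppose also that
\begin{enumerate}[(a)]
\item $d_{jl}\ge d_{il}$ for every $l$, and
\item $\delta_{jl}+\delta_{jm}-\delta_{lm}\le2\mu_m$ whenever $\mu_l>\mu_m$.
\end{enumerate}
Then $M_{ij}(l)\le0$ for every $l$, with strict inequality if $d_{jl}>d_{il}$.
\end{lemma}

Condition (a) places the midpoint of each coordinate's interval in \eqref{facet} at or below its conditional mean. This would be enough if the coordinates did not interact. However, the constraint $x_l-x_m\le\delta_{lm}$ can pull $x_m$ upwards when $\mu_l>\mu_m$, and condition (b) controls that effect. It is vacuous for additive patterns, where all the $\mu_l$ coincide.

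\begin{proposition}[Nested patterns meet the criterion]\label{prop:criterion}
Let $d$ be ordered nested, and let $i<j$ with $\tau_j=\tau_k$. Then the hypotheses of Lemma~\ref{lem:reflection} hold, and
\begin{equation}\label{gap}
d_{jl}-d_{il}=u_j-u_i+2\{t_j-\max(t_i,t_l)\}.
\end{equation}
\end{proposition}

\subsection{Main theoretical result}

\begin{theorem}[Tukey's inequality for ordered nested patterns]\label{thm:main}
Let $k\ge3$ and $c>0$. Let $d$ be an ordered nested pattern with weights $w$, and put $d^w_{ab}\equiv1/w_a+1/w_b$. Then
\[
P(d;c)\ \ge\ P(d^w;c)\ \ge\ P_k(c).
\]
The first inequality is strict unless $\tau_2=\dots=\tau_k$, and the second is strict unless $w_1=\dots=w_k$. In particular, $P(d;c)=P_k(c)$ if and only if all $d_{ab}$ are equal.
\end{theorem}

For $k=2$, \eqref{conj} is an identity. The class contains the balanced pattern, so the studentized range point is the smallest critical value that is valid throughout it.

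\section{Applications}\label{sec:app}

We first give a way to recognize ordered nested patterns. Patterns of the form \eqref{st} arise when a random walk is observed with independent noise, and the recursion below is the Kalman variance recursion for that model.

\begin{proposition}[Recognition and passage to subsets]\label{prop:recognition}
Let $d$ have the form \eqref{st}, with $s_a>0$ and $\gamma_r\equiv t_{r+1}-t_r\ge0$. Define $\rho_1=s_1$ and $1/\rho_{r+1}=1/s_{r+1}+1/(\rho_r+\gamma_r)$. If
\begin{equation}\label{kalman}
1+\gamma_r/\rho_r\le s_{r+1}/s_r\quad\text{for all }r<k,
\end{equation}
then $d$ is ordered nested. Conversely, every ordered nested pattern has such a representation. The restriction of an ordered nested pattern to a subset of treatments is ordered nested.
\end{proposition}

\subsection{Nested block designs}
Consider the additive model in which each observation is a treatment effect plus a block effect plus an independent $N(0,\sigma^2)$ error. We call the design \emph{nested with allocation $w$} if each block $h$ contains treatments $1,\dots,r_h$ and no others, with $n_hw_a$ observations on treatment $a\le r_h$. We require $r_h=k$ for at least one block, and at least one residual degree of freedom.

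Example~\ref{ex:dropout} is the case $n_h=w_a=1$, with subjects as blocks. A trial with period effects is another case, with periods as blocks, if its arms are only withdrawn or only added according to a fixed plan and the allocation ratios stay constant. Non-increasing $w$ then means that an arm present for longer has at least as large an allocation. This allows equal allocation, and also a permanent control arm with extra weight.

\begin{theorem}[Validity in nested designs]\label{thm:designs}
Consider a nested design with allocation $w_1\ge\dots\ge w_k$, in either of the following models.
\begin{enumerate}[(i)]
\item The block effects are fixed, and $\hat\eta$ is the least squares estimator.
\item The block effects are independent $N(0,\lambda\sigma^2)$ variables, independent of the errors, with $\lambda>0$ known. All $n_h=1$, and $\hat\eta$ is the generalized least squares estimator.
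\end{enumerate}
Let $\hat\sigma^2$ be the corresponding residual mean square. Then the variance pattern is ordered nested, and the intervals \eqref{TK} have simultaneous coverage at least $1-\alpha$ for every $\alpha\in(0,1)$. For $k\ge3$, the coverage exceeds $1-\alpha$ unless all $d_{ab}$ are equal.
\end{theorem}

\subsection{Step-down testing}
Following \citet{Ryan1960} and \citet{Welsch1977}, put $\alpha_r=\alpha r/k$ for $r\le k-2$, and $\alpha_{k-1}=\alpha_k=\alpha$. Call a set $J$ of at least two treatments \emph{significant} if
\[
\max_{a,b\in J,\ a\ne b}\frac{|\hat\eta_a-\hat\eta_b|}{\hat\sigma\sqrt{d_{ab}/2}}>q_{|J|,\nu}(\alpha_{|J|}).
\]
Reject $\eta_a=\eta_b$ if every set containing $a$ and $b$ is significant.

\begin{corollary}[Familywise error of the step-down procedure]\label{cor:stepdown}
If the variance pattern is ordered nested, this procedure has familywise error rate at most $\alpha$ for every $\eta$.
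\end{corollary}

\section{Discussion}\label{sec:discussion}

Under monotone dropout with additive subject effects, the tabulated studentized range can be used without any correction. This holds for any number of visits, at any level, and however severe the attrition.

\subsection{Current limitations}
Condition (a) of Lemma~\ref{lem:reflection} asks that one treatment of a pair be at least as far as the other from every third treatment. In a general design, some treatments lie nearer to $i$ and others nearer to $j$. The facet is then displaced upwards in some coordinates and downwards in others, and it cannot be ordered against its reflection. For this reason our theorem does not cover intermittent missingness in general, arbitrary allocation orders, or autoregressive errors. As in the conjecture itself, we also take $V$ as known, so an estimated variance ratio in Theorem~\ref{thm:designs}(ii) is not covered.

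\subsection{Future directions}
Every connected block design with fixed block effects has $\kappa_{ab}\ge0$, so the distributional hypothesis of Lemma~\ref{lem:reflection} holds for all of them. This makes block designs a natural next case of the conjecture. Treating them would require a comparison in which contributions of opposite signs are allowed to cancel.

\appendix

\section{Technical lemmas}

\subsection{A result from the literature}
The following is the continuous form of Holley's inequality; see \citet{Holley1974}, \citet{Preston1974} and \citet[Section 2]{KarlinRinott1980}.

\begin{lemma}[Holley--Preston]\label{lem:holley}
Let $f_1,f_2$ be probability densities on $\bR^n$ such that
\[
f_1(x)f_2(y)\le f_1(x\wedge y)f_2(x\vee y)\quad\text{for all }x,y.
\]
Then $\int\psi f_1\le\int\psi f_2$ for every bounded measurable $\psi$ that is coordinatewise non-decreasing.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:structure}}
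(a) The recursion gives $\bar X_r-\bar X_{r-1}=(w_r/W_r)H_r$ and $X_a-\bar X_a=(W_{a-1}/W_a)H_a$, where we set $W_0=0$ and $H_1=0$. Hence, for $a<b$,
\[
X_b-X_a=H_b+\sum_{a<r<b}\frac{w_r}{W_r}H_r-\frac{W_{a-1}}{W_a}H_a .
\]
Its variance is
\[
\tau_b\Big(\frac1{w_b}+\frac1{W_{b-1}}\Big)+\sum_{a<r<b}\tau_r\Big(\frac1{W_{r-1}}-\frac1{W_r}\Big)+\tau_a\Big(\frac1{w_a}-\frac1{W_a}\Big).
\]
Collecting the coefficients of each $1/W_r$ gives \eqref{pattern}.

(b) The differences are in linear bijection with $(H_2,\dots,H_k)$. The updating formula for a weighted sum of squares reads
\[
Q_r(x)-Q_{r-1}(x)=\frac{(x_r-\bar x_{r-1})^2}{1/w_r+1/W_{r-1}},\qquad Q_1=0.
\]
Thus
\[
\sum_{r=2}^k\frac{H_r^2}{\Var H_r}=\sum_{r=2}^k\frac{Q_r(X)-Q_{r-1}(X)}{\tau_r}=\sum_{r=2}^k\beta_rQ_r(X).
\]
The $\beta_r$ are non-negative because $\tau$ is non-decreasing. The last assertion follows from $Q_r(x)=W_r^{-1}\sum_{a<b\le r}w_aw_b(x_a-x_b)^2$.

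(c) Formula \eqref{st} restates \eqref{pattern}, and $t$ is non-decreasing because $\tau$ is. If $d$ is ordered, then $w_{a+1}\le w_a\le W_a$, so
\[
s_{a+1}-s_a\ge\frac{\tau_{a+1}-\tau_a}{w_{a+1}}\ge\frac{\tau_{a+1}-\tau_a}{W_a}=t_{a+1}-t_a .\qed
\]

\subsection{Proof of Lemma~\ref{lem:variation}}
Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $p_\epsilon(\theta)=\bE\prod_e\chi\{(c-T_e)/\epsilon\}$. Then $p_\epsilon\to p$ pointwise as $\epsilon\downarrow0$, and we may differentiate $p_\epsilon$ under the expectation.

Consider the term in which the factor $e$ is differentiated. Write $G=T_ev_e+G_\perp$, where $G_\perp$ is independent of $T_e$. Since $v_e$ has unit length, $\dot T_e=\langle\dot v_e,G_\perp\rangle$. After the substitution $T_e=c-\epsilon y$, the term equals
\[
-\int_{-1}^1\chi'(y)\,\varphi(c-\epsilon y)\,\bE\Big[\dot T_e\prod_{f\ne e}\chi\Big(\frac{c-(c-\epsilon y)\langle v_f,v_e\rangle-\langle v_f,G_\perp\rangle}{\epsilon}\Big)\Big]dy .
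\]
The variable $c-c\langle v_f,v_e\rangle-\langle v_f,G_\perp\rangle$ is almost surely nonzero. Indeed, it equals $2c$ if $v_f=-v_e$, and is a nondegenerate normal variable otherwise. The term therefore converges to
\[
-\varphi(c)\,\bE\big[\dot T_e\,I\{T_f\le c\text{ for all }f\ne e\}\mid T_e=c\big].
\]
Its absolute value is at most $\varphi(0)\|\dot v_e\|$, uniformly in $\epsilon$. Integrating over $\theta$ and applying dominated convergence completes the proof.\qed

\section{Proofs for Section~\ref{sec:main}}

\subsection{Proof of Lemma~\ref{lem:reflection}}
Write $F=F_{ij}$, and let $F^*=2\mu-F$ be its reflection through $\mu$. Denote the endpoints in \eqref{facet} by $A_l=\delta_{ij}-\delta_{il}$ and $B_l=\delta_{jl}$. By \eqref{mu},
\begin{equation}\label{offcenter}
2\mu_l-A_l-B_l=(\delta_{jl}-\delta_{il})\Big(\frac{\delta_{jl}+\delta_{il}}{\delta_{ij}}-1\Big)\ge0 .
\end{equation}
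Nondegeneracy makes the triangle inequality strict, so \eqref{offcenter} is strict when $d_{jl}>d_{il}$.

We first show that
\begin{equation}\label{lattice}
x\in F\text{ and }y\in F^*\quad\text{imply}\quad x\wedge y\in F\text{ and }x\vee y\in F^*.
\end{equation}
Put $z=x\wedge y$. Clearly $z_l\le B_l$. Also $y_l\ge2\mu_l-B_l\ge A_l$ by \eqref{offcenter}, so $z_l\ge A_l$. To check that $z_l-z_m\le\delta_{lm}$, we distinguish three cases.
\begin{itemize}
\item If $z_m=x_m$, then $z_l-z_m\le x_l-x_m\le\delta_{lm}$.
\item If $z_m=y_m$ and $\mu_l\le\mu_m$, then $2\mu-y\in F$ gives
\[
z_l-z_m\le y_l-y_m\le\delta_{lm}+2(\mu_l-\mu_m)\le\delta_{lm}.
\]
\item If $z_m=y_m$ and $\mu_l>\mu_m$, then hypothesis (b) gives
\[
z_l-z_m\le x_l-y_m\le B_l-(2\mu_m-B_m)\le\delta_{lm}.
\]
\end{itemize}
Hence $x\wedge y\in F$. Applying this conclusion to $2\mu-y\in F$ and $2\mu-x\in F^*$ gives $2\mu-(x\vee y)\in F$, which proves \eqref{lattice}.

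Let $g$ be the conditional density of $x$ given $T_{ij}=c$. It is proportional to
\[
\exp\Big\{-\frac{c^2}2\sum_{a<b}\kappa_{ab}(x_a-x_b)^2\Big\},\qquad\text{with }x_j=0\text{ and }x_i=\delta_{ij}.
\]
Each cross term in the exponent has a non-negative coefficient, so $g(x)g(y)\le g(x\wedge y)g(x\vee y)$. Being a normal density, $g$ is also symmetric about $\mu$.

By the Cauchy--Schwarz inequality and nondegeneracy, $\mu$ satisfies every constraint in \eqref{facet} strictly. Thus $F$ has nonempty interior, and $F$ and $F^*$ have the same positive mass under $g$. Let $f_1$ and $f_2$ be the normalized restrictions of $g$ to $F$ and $F^*$. By \eqref{lattice} they satisfy the hypothesis of Lemma~\ref{lem:holley}. Under $f_1$, the variable $x_l$ is therefore stochastically no larger than $2\mu_l-x_l$. This gives $M_{ij}(l)\le0$.

If $M_{ij}(l)=0$, these two stochastically ordered variables have the same mean, and so the same law. The vectors $(A_l)$ and $(B_l)$ belong to $F$ by the triangle inequality. As $F$ is convex with nonempty interior, the support of $x_l$ under $f_1$ is exactly $[A_l,B_l]$. It follows that $A_l+B_l=2\mu_l$, which is impossible when $d_{jl}>d_{il}$.\qed

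\subsection{Proof of Proposition~\ref{prop:criterion}}
The distributional hypothesis is Lemma~\ref{lem:structure}(b). Since $\tau_j=\tau_k$, we have $t_j=\max_at_a$. By \eqref{st},
\[
d_{jl}-d_{il}=s_j-s_i+t_j-t_l-|t_i-t_l|,
\]
which is \eqref{gap}. This is non-negative because $u$ is non-decreasing and $i<j$, so hypothesis (a) holds.

For hypothesis (b), suppose that $\mu_l>\mu_m$. By \eqref{mu} and \eqref{gap}, $\max(t_i,t_l)<\max(t_i,t_m)$. Hence $t_i<t_m\le t_j$ and $t_l<t_m\le t_j$, which imply $i<m$ and $l<j$. Define the positive numbers
\[
L_j=s_j+t_j-t_m,\qquad L_a=s_a+t_m-t_a=u_a+t_m\quad\text{for }a\in\{i,l,m\}.
\]
Formula \eqref{st} gives
\[
d_{ja}=L_j+L_a\ \text{ for }a\in\{i,l,m\},\qquad d_{im}=L_i+L_m,\qquad d_{lm}=L_l+L_m.
\]
Since $L_j\ge u_j+t_m$ and $u$ is non-decreasing,
\begin{equation}\label{Lorder}
L_i\le L_m,\qquad L_i\le L_j,\qquad L_l\le L_j .
\end{equation}
By \eqref{mu}, the inequality to be proved is
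\begin{equation}\label{target}
\sqrt{L_j+L_m}+\sqrt{L_j+L_l}-\sqrt{L_m+L_l}\ \le\ \frac{2L_j}{\sqrt{L_j+L_i}} .
\end{equation}

If $L_m\ge L_j$, the left side is non-decreasing in $L_l$. By \eqref{Lorder} it is at most its value at $L_l=L_j$, which is $\sqrt{2L_j}$. This is at most the right side because $L_i\le L_j$.

If $L_m<L_j$, we use $\delta_{jl}+\delta_{lm}\ge\delta_{jm}$ to bound the left side by
\[
\delta_{jm}+\frac{L_j-L_m}{\delta_{jl}+\delta_{lm}}\le\delta_{jm}+\frac{L_j-L_m}{\delta_{jm}}=\frac{2L_j}{\sqrt{L_j+L_m}}.
\]
This is at most the right side because $L_i\le L_m$. Thus \eqref{target} holds in both cases.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
\emph{Step 1: a common form for the two stages.}
Fix $1\le r<k$. Let $X(\theta)$ be a linear image of a fixed standard normal vector, smooth in $\theta$ on a compact interval of positive numbers. Suppose that, at each $\theta$, its pattern is ordered nested with levels satisfying $\tau_{r+1}=\dots=\tau_k$. Suppose also that
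\begin{equation}\label{flow}
\dot X_a=0\ \ (a\le r),\qquad \dot X_b=\frac{X_b-Y}{2\theta}\ \ (b>r),\qquad Y=\sum_{a=1}^k\pi_aX_a+N.
\end{equation}
Here $\pi$ is a probability vector and $N$ is a centered normal variable independent of the differences of $X$. Both may depend on $\theta$.

If $i,j\le r$, then $X_i-X_j$ is constant in $\theta$. If $i,j>r$, it is proportional to $\sqrt\theta$. In either case $\dot T_{ij}=0$. For $i\le r<j$,
\[
\dot T_{ij}=\frac{Y-X_j}{2\theta\delta_{ij}}-\frac{\dot\delta_{ij}}{\delta_{ij}}\,T_{ij}.
\]
As $T_{ij}$ has unit variance for every $\theta$, $\dot T_{ij}$ is uncorrelated with it. Joint normality gives $\bE[\dot T_{ij}\mid T_{ij}]=0$, and therefore
\[
\dot T_{ij}=\frac{Y-X_j-\bE[Y-X_j\mid T_{ij}]}{2\theta\delta_{ij}}.
\]
Given $T_{ij}=c$, the numerator is $c\sum_{l\ne i,j}\pi_l(x_l-\mu_l)+N$. The term $N$ is centered and independent of the constraints, so it contributes nothing to Lemma~\ref{lem:variation}. The ordered pairs $(i,j)$ and $(j,i)$ contribute equally, by the symmetry $X\mapsto-X$. The increment of coverage along the path is thus the integral over $\theta$ of
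\begin{equation}\label{derivative}
-\frac{c\,\varphi(c)}{\theta}\sum_{i\le r<j}\frac1{\delta_{ij}}\sum_{l\ne i,j}\pi_l\,M_{ij}(l).
\end{equation}
By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:reflection}, \eqref{derivative} is non-negative. It is positive if $\pi_l>0$ and $d_{jl}>d_{il}$ for some triple in the sum.

\emph{Step 2: equalizing the levels.}
Take $\tau_1=\tau_2$. For $\theta\in[\tau_2,\tau_k]$, replace each level $\tau_a$ by $\min(\tau_a,\theta)$ and keep the weights. The pattern stays ordered nested. It equals $d$ at $\theta=\tau_k$ and $\tau_2d^w$ at $\theta=\tau_2$.

Construct $X(\theta)$ as in Lemma~\ref{lem:structure}(a), taking each $H_a$ to be its standard deviation times a fixed standard normal variable. Consider an interval $[\tau_r,\tau_{r+1}]$ of positive length, so that $r\ge2$. On it, $X_1,\dots,X_r$ do not depend on $\theta$. For $b>r$, $X_b-\bar X_r$ is a fixed linear combination of $H_{r+1},\dots,H_b$, and so is proportional to $\sqrt\theta$. Hence \eqref{flow} holds with $Y=\bar X_r$ and $N=0$.

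For $\theta>\tau_r$, the triple $(i,j,l)=(2,k,1)$ has $\pi_1>0$, and \eqref{gap} gives $d_{k1}-d_{21}\ge2(t_k-t_2)>0$. Coverage is therefore strictly increasing on each such interval. Since $P(d;c)$ is unchanged when $d$ is multiplied by a constant, this proves the first inequality and its strictness.

\emph{Step 3: equalizing the weights.}
Put $s_a=1/w_a$, so that $s_1\le\dots\le s_k$. For $\theta\in[s_1,s_k]$, let $X_a(\theta)=\sqrt{\min(s_a,\theta)}\,\xi_a$ with independent standard normal $\xi_a$. The pattern is ordered nested, with all levels equal to one and weights $1/\min(s_a,\theta)$. It equals $d^w$ at $\theta=s_k$ and is balanced at $\theta=s_1$.

On an interval $[s_r,s_{r+1}]$ of positive length, the first two equations in \eqref{flow} hold with $Y=0$. Let $\pi_a$ be proportional to $1/\Var X_a(\theta)$, and put $N=-\sum_a\pi_aX_a$. Then $N$ is uncorrelated with all differences, hence independent of them, and the third equation holds too.

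Every $\pi_l$ is positive. For $\theta>s_r$ and $i\le r<j$, every third index $l$ has $d_{jl}-d_{il}=\theta-s_i>0$, and such an index exists because $k\ge3$. Coverage is again strictly increasing, which proves the second inequality and its strictness.

Finally, equality in both comparisons forces all $d_{ab}$ to be equal by \eqref{pattern}. The converse is the definition of $P_k$.\qed

\section{Proofs for Section~\ref{sec:app}}

\subsection{Proof of Proposition~\ref{prop:recognition}}
Put $\tau_1=1$, $\tau_{r+1}=\tau_r(1+\gamma_r/\rho_r)$ and $w_r=\tau_r/s_r$. We claim that $W_r=\tau_r/\rho_r$. This is clear for $r=1$, and it passes from $r$ to $r+1$ because
\[
\frac{\tau_r}{\rho_r}+\frac{\tau_{r+1}}{s_{r+1}}=\tau_{r+1}\Big(\frac1{\rho_r+\gamma_r}+\frac1{s_{r+1}}\Big)=\frac{\tau_{r+1}}{\rho_{r+1}}.
\]
Hence $(\tau_{r+1}-\tau_r)/W_r=\gamma_r$, and $d$ has the form \eqref{pattern}. Condition \eqref{kalman} says exactly that $w_{r+1}\le w_r$.

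Conversely, take $s$ and $t$ from Lemma~\ref{lem:structure}(c). Then $\rho_r=\tau_r/W_r$ solves the recursion, and $1+\gamma_r/\rho_r=\tau_{r+1}/\tau_r\le s_{r+1}/s_r$.

Now restrict such a representation to a subset $J$, and let $\rho'$ solve the recursion along $J$. Since $\rho_{r+1}\le\rho_r+\gamma_r$, we have $\rho_r\le\rho_a+t_r-t_a$ for $r\ge a$. Consequently
\[
\frac1{\rho_b}\ge\frac1{s_b}+\frac1{\rho_a+t_b-t_a}\qquad\text{for }a<b.
\]
At the first element $a$ of $J$ we have $\rho'_a=s_a\ge\rho_a$, so induction gives $\rho'_a\ge\rho_a$ throughout $J$. For consecutive elements $a<b$ of $J$, \eqref{kalman} yields
\[
\frac{s_b}{s_a}\ge\prod_{r=a}^{b-1}\Big(1+\frac{\gamma_r}{\rho_r}\Big)\ge\prod_{r=a}^{b-1}\frac{\rho_a+t_{r+1}-t_a}{\rho_a+t_r-t_a}=1+\frac{t_b-t_a}{\rho_a}\ge1+\frac{t_b-t_a}{\rho'_a}.
\]
This is \eqref{kalman} for the restriction.\qed

\subsection{Proof of Theorem~\ref{thm:designs}}
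Let $X=(\hat\eta-\eta)/\sigma$.

(i) After its block effect is eliminated, block $h$ contributes the quadratic form $n_hQ_{r_h}(x)$ to the information on treatment contrasts. The differences of $X$ thus have density proportional to $\exp\{-\frac12\sum_hn_hQ_{r_h}(x)\}$. By Lemma~\ref{lem:structure}(b), the pattern is nested with weights $w$ and levels given by $1/\tau_r=\sum_{h:\,r_h\ge r}n_h$. It is ordered by assumption.

(ii) Put $w_0=1/\lambda$ and $\widetilde W_r=w_0+W_r$. A block with $r_h=r$ has $W_r$ observations, with covariance $\sigma^2(\mathrm{Id}+\lambda\mathbf1\mathbf1^\top)$. Its contribution to the information is
\[
\sum_{a=1}^rw_ax_a^2-\frac1{\widetilde W_r}\Big(\sum_{a=1}^rw_ax_a\Big)^2 .
\]
This is the weighted sum of squares of $(0,x_1,\dots,x_r)$ about its mean, with weights $(w_0,w_1,\dots,w_r)$. Parts (a) and (b) of Lemma~\ref{lem:structure} do not require ordered weights, so they apply to the $k+1$ variables $(0,X_1,\dots,X_k)$. With $1/\tau_r=\#\{h:r_h\ge r\}$, the pattern of $X$ therefore has the form \eqref{st}, where
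\[
s_r=\tau_r/w_r,\qquad\gamma_r=(\tau_{r+1}-\tau_r)/\widetilde W_r .
\]
We claim that $\rho_r\ge\tau_r/\widetilde W_r$. This holds for $r=1$. If it holds for $r$, then $\rho_r+\gamma_r\ge\tau_{r+1}/\widetilde W_r$, and so $1/\rho_{r+1}\le(w_{r+1}+\widetilde W_r)/\tau_{r+1}$, as required. It follows that
\[
1+\gamma_r/\rho_r\le\tau_{r+1}/\tau_r\le s_{r+1}/s_r,
\]
and the pattern is ordered nested by Proposition~\ref{prop:recognition}.

In both models $\hat\sigma$ is independent of the estimated differences, with $\nu\hat\sigma^2/\sigma^2\sim\chi^2_\nu$. Put $C=q_{k,\nu}(\alpha)\hat\sigma/(\sqrt2\,\sigma)$. By Theorem~\ref{thm:main}, the coverage of \eqref{TK} is
\[
\bE\,P(d;C)\ge\bE\,P_k(C)=1-\alpha,
\]
with strict inequality if $k\ge3$ and the $d_{ab}$ are not all equal.\qed

\subsection{Proof of Corollary~\ref{cor:stepdown}}
Partition the treatments into classes with equal effects. A false rejection requires some class $J$ with $|J|\ge2$ to be significant. By Proposition~\ref{prop:recognition} and Theorem~\ref{thm:main}, this has probability at most $\alpha_{|J|}$ for each such class. If a class has at least $k-1$ members, no other class has two, and the bound is $\alpha$. Otherwise the bounds sum to at most $\sum_J\alpha|J|/k\le\alpha$.\qed

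\end{document}
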